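# The Low-SNR Capacity of Energy Harvesting Communication and an Optimal Approximation at Every SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an AWGN channel whose transmitter runs on harvested energy stored in a finite battery. The arrivals are known causally to the transmitter and are unknown to the receiver. Existing approximations of the capacity have additive gaps, which make them vacuous at low and moderate SNR. We determine the capacity exactly in the low-SNR limit, for every battery size and every stationary ergodic arrival process. It is given by an energy control problem whose utility is the square root of the power, and the receiver can exploit only the zero-entropy part of the arrivals. For i.i.d. arrivals we then prove that the capacity lies between $\frac14\log(1+\mathrm{SNR})$ and $\frac12\log(1+\mathrm{SNR})$ at every SNR and for every battery size. Both constants are best possible. For arrivals with memory, the throughput of the usual power control model can exceed the capacity by an arbitrarily large factor.

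## I. Introduction

A node that lives on ambient energy can spend only what its battery currently holds. This amount is random, depends on earlier transmissions, and is hidden from the receiver. With an unlimited battery these difficulties disappear: Ozel and Ulukus [2] showed that the capacity is that of an AWGN channel with power equal to the mean harvesting rate. With a finite battery, the known exact expressions are multi-letter [3], [4], even for constant arrivals [5].

Dong, Farnia and Özgür [1] asked how the capacity depends on the battery size and which features of the arrivals matter. For Bernoulli arrivals they answered these questions to within 2.58 bits. Shaviv, Nguyen and Özgür [3] covered all i.i.d. arrivals with a gap of 3.85 bits. Such results are informative at high SNR. Below about 23 dB, however, the lower bound of [3] is negative, and many harvesting devices operate far below that level.

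More is known about the *throughput*, defined as the largest time average of $\frac12\log(1+\text{received power})$ over online energy allocations. For i.i.d. arrivals, Shaviv and Özgür [6] approximated it within a factor of two at all SNRs, and Yang and Chen [7] improved the factor. Block i.i.d. arrivals are treated in [8]. These multiplicative guarantees do not transfer to the capacity, because the throughput ignores the receiver's uncertainty about the transmitted power. For the capacity itself, the low-SNR behavior has been found for constant arrivals [5], where there is no such uncertainty.

What is the capacity when power is scarce? Does the throughput describe it? How much of the capacity can a finite battery cost? This paper answers these three questions.

### A. Overview of Our Results

Let $B$ be the battery size, $s$ the channel gain, and $\mu$ the mean arrival after truncation at $B$. Thus $\mathrm{SNR}=s\mu$. We show that for every stationary ergodic arrival process
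$$C(s)=\frac s2\,\Gamma+o(s),\qquad \Gamma=\sup_g\ \mathbb E\Big[\big(\mathbb E[\sqrt g\mid\Pi]\big)^2\Big]. \tag{1}$$
The supremum is over stationary online energy allocations, and $\Pi$ is the part of the arrival process that can be predicted perfectly from the remote past. To our knowledge, this is the first exact evaluation of the capacity in any SNR regime for a finite battery and general random arrivals unseen by the receiver.

Formula (1) has three consequences.

* **The relevant utility is amplitude.** For i.i.d. or aperiodic Markov arrivals, $\Pi$ is trivial and $\Gamma=(\sup_g\mathbb E\sqrt g)^2$. The throughput model recommends spending energy immediately at low SNR. The capacity instead rewards smoothing it with the battery.
* **There are closed forms.** For the Bernoulli model of [1], with full recharges of probability $p$, we obtain $C(s)\sim spB/(2(2-p))$.
* **The throughput can be misleading.** It is always asymptotic to $s\mu/2$, whereas $\Gamma/\mu$ can be arbitrarily small for arrivals with memory.

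For i.i.d. arrivals the last effect is limited, at every SNR:
$$\tfrac14\log(1+\mathrm{SNR})\le C\le\tfrac12\log(1+\mathrm{SNR}).$$
The Bernoulli formula shows that $\frac14$ cannot be increased. Our lower bound exceeds that of [3] up to about 46 dB.

We use several earlier ideas. The converse begins with the divergence bound behind capacity per unit cost [11]. That only the known part of a bounded gain contributes at low SNR is familiar from fading channels [12], [13]. Charging side information by its entropy appears in [15] and [1]. The role of Bernoulli arrivals as a worst case comes from [6], and the link between the remote past and zero entropy is classical [14].

The exact capacity at a fixed positive SNR remains open, and the convergence in (1) is not uniform over arrival processes.

## II. System Model

The channel is
$$Y_t=\sqrt s\,X_t+Z_t,$$
where the $Z_t$ are i.i.d. $\mathcal N(0,1)$. The nonnegative arrivals $(E_t)_{t\in\mathbb Z}$ are stationary, ergodic and independent of the noise and the message. The battery starts at $b_1=B$ and obeys
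$$X_t^2\le b_t,\qquad b_{t+1}=\min\{b_t-X_t^2+E_{t+1},\,B\}.$$
Put $\bar E_t=\min\{E_t,B\}$ and assume $\mu=\mathbb E\bar E_t>0$. Unrolling the recursion shows that the energy constraints are equivalent to
$$\sum_{t=i}^jX_t^2\le B+\sum_{t=i+1}^j\bar E_t\qquad\text{for all } i\le j. \tag{2}$$
The input $X_t$ is a function of the message $W$ and of $E_1,\dots,E_t$. The decoder sees only $Y_1,\dots,Y_n$. The capacity $C(s)$ is the supremum of the rates achievable with vanishing error probability. Logarithms are natural.

Let $T$ be the time shift, and write $f_t=f\circ T^t$ for any function $f$ of the arrivals. A *stationary online policy* is a function $g\ge0$ of $(E_t)_{t\le0}$ such that $(g_t)_{t\in\mathbb Z}$ satisfies (2) almost surely, with $g_t$ in place of $X_t^2$. We denote the set of these policies by $\mathcal G$.

To define the predictable part of the arrivals, quantize them as $Q_t^k=\min\{\lfloor2^kE_t\rfloor,k2^k\}$ and set
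$$\mathcal T_k=\bigcap_{d\ge1}\sigma(Q^k_t:t\le-d),\qquad \Pi=\sigma\Big(\bigcup_k\mathcal T_k\Big).$$
The fields $\mathcal T_k$ are shift invariant and increase with $k$. In ergodic theory $\Pi$ is called the Pinsker $\sigma$-field, but we use only this definition. Finally,
$$\Gamma=\sup_{g\in\mathcal G}\mathbb E\Big[\big(\mathbb E[\sqrt g\mid\Pi]\big)^2\Big].$$

## III. Main Results

**Theorem 1 (Low-SNR capacity).** *For every battery size and every stationary ergodic arrival process,*
$$C(s)\ge\frac{s\,\Gamma}{2(1+sB)}\quad\text{for all } s>0,\qquad\text{and}\qquad \lim_{s\to0}\frac{C(s)}s=\frac\Gamma2 .$$
*Output feedback does not change the limit. If the transmitter knows the arrivals in advance, the same statements hold with the causality requirement removed from $\mathcal G$.*

The statement on feedback is not automatic, since feedback can increase the capacity of battery-limited channels [10].

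**Theorem 2 (Optimal approximation at every SNR).** *For all i.i.d. arrivals, all $B$ and all $s$,*
$$\tfrac14\log(1+s\mu)\le C(s)\le\tfrac12\log(1+s\mu).$$
*Neither constant can be improved.*

Section IV evaluates $\Gamma$. Sections V and VI prove the two theorems, with the longer arguments placed in the Appendix.

## IV. Energy Control with the Square-Root Utility

### A. The two extreme cases

Every $g\in\mathcal G$ has $\mathbb Eg\le\mu$, and the greedy policy $g=\bar E_0$ attains this value. Hence $\Gamma\le\mu$. For periodic arrivals with a uniformly random phase, $\Pi$ determines the whole process, and $\Gamma=\mu$.

The remote past is trivial for i.i.d. arrivals, and for functions of an irreducible, aperiodic, positive recurrent Markov chain. In these cases
$$\sqrt\Gamma=\sup_{g\in\mathcal G}\mathbb E\sqrt g .$$
This is an ordinary online control problem with a concave utility, of the kind studied in [7], [9].

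### B. Renewal recharges

Suppose $E_t\in\{0,E\}$ with $E\ge B$. Let the gaps between recharges be i.i.d. copies of $\tau$, which has finite mean and whose support has greatest common divisor one. The time since the last recharge, called the *age*, has distribution $\pi_j=\mathbb P(\tau>j)/\mathbb E\tau$ for $j\ge0$.

**Theorem 3.** *For these arrivals, $\Gamma=B\sum_j\pi_j^2$. An optimal policy spends $B\pi_j^2/\sum_i\pi_i^2$ at age $j$.*

*Proof.* The age is an aperiodic positive recurrent chain, so $\Pi$ is trivial. Fix $g\in\mathcal G$ and condition on a recharge at time $0$. If there is no further recharge up to time $j$, then $g_j=\phi_j$ for some function $\phi_j$ of $(E_t)_{t\le0}$. This past is independent of the next gap. Thus (2) gives $\sum_{j:\pi_j>0}\phi_j\le B$. By Cauchy–Schwarz,
$$\mathbb E\sqrt g=\mathbb E\Big[\sum_j\pi_j\sqrt{\phi_j}\ \Big|\ E_0=E\Big]\le\Big(B\sum_j\pi_j^2\Big)^{1/2}.$$
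The stated policy is feasible and gives equality. ∎

For Bernoulli recharges, $\pi_j=p(1-p)^j$, and so
$$\lim_{s\to0}\frac{C(s)}{s}=\frac{pB}{2(2-p)}. \tag{3}$$
The optimal policy spends the fraction $p(2-p)$ of the stored energy in each slot. The policy of [1] spends the fraction $p$.

### C. Comparison with the throughput

The throughput lies between $\frac12\mathbb E\log(1+s\bar E_0)$ and $\frac12\log(1+s\mu)$, so it is asymptotic to $s\mu/2$. The ratio of capacity to throughput therefore tends to $\Gamma/\mu$.

Let $\tau=1$ with probability $1-1/k$, and $\tau=k^2+1$ otherwise. Then $\mu=B/(k+1)$, and Theorem 3 gives $\Gamma=2B/(k+1)^2$. The ratio is $2/(k+1)$. Thus no universal factor relates capacity to throughput once the arrivals have memory.

## V. The Information Theoretic Capacity at Low SNR

### A. Achievability

The transmitter encodes the message in signs. The decoder weights its observations by a guess $w_t$ of the amplitude, and searches over a list of guesses.

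**Lemma 1.** *Let $g_t\in[0,G]$ be feasible powers computed by the transmitter from the arrivals alone. Let $w_t\in[0,\sqrt B]$ be arbitrary functions of the arrivals. Suppose that, with probability tending to one, $w_1^n$ lies in a fixed list of at most $e^{n\eta}$ sequences and*
$$\frac1n\sum_{t=1}^n\Big(w_t\sqrt{g_t}-\frac{1+sG}{2}\,w_t^2\Big)\ge\rho .$$
*Then $C(s)\ge s\rho-\eta$.*

*Proof.* Draw $e^{nR}$ codewords $U(i)$ of independent uniform signs, and send $X_t=U_t(W)\sqrt{g_t}$. For a message $i$ and a listed sequence $w'$, define the score
$$\sum_t\Big(\sqrt s\,w'_tU_t(i)Y_t-\tfrac s2\,w_t'^2Y_t^2\Big).$$
Decode to the unique message that has a score above $n(s\rho-\epsilon)$.

For a wrong message, the exponential of each score has mean at most one, because $\cosh x\le e^{x^2/2}$. By Markov's inequality and the union bound, some wrong message passes with probability at most $e^{n(R+\eta-s\rho+\epsilon)}$.

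Now take the true message and $w'=w$. Given the arrivals, the summands are independent, have bounded variances, and have means $sw_t\sqrt{g_t}-\frac s2w_t^2(1+sg_t)$. By Chebyshev's inequality, the true message passes with probability tending to one. ∎

**Theorem 4 (Lower bound).** *$C(s)\ge s\Gamma/(2(1+sB))$.*

The proof is in the Appendix. It takes $w$ proportional to $\mathbb E[\sqrt g\mid\Pi]$. After approximation this guess has zero entropy rate, so searching for it costs no rate.

### B. Converse

**Theorem 5 (Upper bound).** *$\limsup_{s\to0}C(s)/s\le\Gamma/2$, even with feedback.*

A general code may let its powers depend on the message, and may use the channel to describe the arrivals. The proof in the Appendix handles the first possibility by averaging. For the second, it shows that a vanishing rate of information about the arrivals can reveal only $\Pi$. Theorems 4 and 5, with the noncausal modifications noted in their proofs, give Theorem 1.

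### C. Low SNR with a large battery

In Theorem 1, the received energy $sB$ of a full battery tends to zero. If $sB$ is large instead, the loss disappears for i.i.d. arrivals. The power-limited region therefore contains two regimes, separated by comparing $sB$ with the noise variance.

**Theorem 6.** *Uniformly over i.i.d. arrival laws, $C(s)/(s\mu/2)\to1$ as $s\mu\to0$ and $sB\to\infty$.*

*Proof.* The upper bound follows from the average power constraint. Fix $\delta\in(0,\frac13)$ and put $p=\mu/B$, which tends to zero. Use frames of $L=\lfloor\delta/p\rfloor\ge\delta/(2p)$ slots. Let $A_j$ be the sum of the $\bar E_t$ in frame $j$.

During frame $j$, reserve $\min\{A_j,(B-A_{j-1})^+\}$. Round this amount down to a multiple of $\delta L\mu$, and spend it evenly during frame $j+1$. The reserved energy never exceeds $B$, so the policy is feasible.

For $x_i\in[0,1]$ we have $(\sum x_i-1)^+\le\sum_{i<l}x_ix_l$. Hence the expected loss before rounding is at most
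$$\mathbb E(A_j+A_{j-1}-B)^+\le 2L^2\mu^2/B\le2\delta L\mu .$$
The mean power is thus at least $(1-3\delta)\mu$. The peak power is at most $2\mu/\delta$, and each frame has at most $1+2/\delta^2$ possible levels. Lemma 1 with $w_t=\sqrt{g_t}$ gives
$$C(s)\ge\frac{s\mu}2\left[(1-3\delta)\Big(1-\frac{2s\mu}\delta\Big)-\frac{4\log(1+2/\delta^2)}{\delta sB}\right].$$
Take the limit, and then let $\delta\to0$. ∎

## VI. A Factor of Two at Every SNR

We now prove Theorem 2. The upper bound holds because (2) limits the expected energy in $n$ slots to $B+n\mu$. By (3), for Bernoulli recharges the ratio of $C(s)$ to this bound tends to $1/(2-p)$ as $s\to0$. Taking $p\to0$ and $p=1$ shows that both constants are optimal.

For the lower bound, rescale the energies so that $s=1$. Put $p=\mu/B$, $q=1-p$ and $\pi_j=pq^j$.

### A. Reduction to full recharges

Let $U_0,U_1,\dots$ be i.i.d., with mean zero and variance one. An *epoch rule* is a sequence $\xi_j=\xi_j(U_0,\dots,U_j)$ with $\sum_j\xi_j^2\le B$. Define
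$$c_1=\sum_j\pi_j\mathbb E[U_j\xi_j],\qquad c_2=\sum_j\pi_j\mathbb E\xi_j^2 .$$

**Lemma 2.** *For every epoch rule and every i.i.d. arrival law, there is a feasible causal map from $(U_t)$ to $(X_t)$ such that*
$$\mathbb E[U_tX_t]\to c_1,\qquad \mathbb EX_t^2\le c_2,\qquad C\ge\liminf_tI(U_t;Y_t).$$
*If $\xi_j=a_jU_j$ with constants $a_j\ge0$, then $X_t=A_tU_t$ with $A_t\ge0$ independent of $U_t$.*

*Proof.* Given the arrivals, let the $\beta_t$ be independent Bernoulli variables with means $\bar E_t/B$. Unconditionally, they are i.i.d. Bernoulli$(p)$. Put $\tilde X_t=\xi_j(U_{t-j},\dots,U_t)$, where $t-j$ is the last time in $[1,t]$ at which $\beta$ equals one. Put $\tilde X_t=0$ if there is no such time.

Then $\tilde X$ satisfies (2) with arrivals $B\beta_t$, and also $\sum_{t\le n}\tilde X_t^2\le\sum_{t\le n}B\beta_t$ for every $n$. Define
$$X_t=\mathbb E[\tilde X_t\mid U,E].$$
This map is causal. By Jensen's inequality, $X$ satisfies both families of constraints with arrivals $\bar E_t$, so it needs no initial charge. Conditioning preserves the correlation with $U_t$ and cannot increase the second moment. The final assertion of the lemma is immediate from the construction.

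Restarting the map every $n$ slots gives a memoryless channel from $U_1^n$ to $Y_1^n$. Since the $U_t$ are independent,
$$nC\ge I(U_1^n;Y_1^n)\ge\sum_{t\le n}I(U_t;Y_t). \qquad∎$$

### B. Binary signaling for $\mu\le4.76$

For $Z\sim\mathcal N(0,1)$, let
$$J(\gamma)=\gamma-\mathbb E\log\cosh(\gamma+\sqrt\gamma Z),\qquad M(\gamma)=1-\mathbb E\tanh(\gamma+\sqrt\gamma Z).$$
These are the mutual information and the minimum mean square error of the binary-input Gaussian channel. They satisfy $J'=M/2$ [16].

**Lemma 3.** *Let $Y=AU+Z$, where $A\ge0$ is bounded, $U$ is a uniform sign, and $A,U,Z$ are independent. For every $\gamma>0$,*
$$I(U;Y)\ge J(\gamma)-\gamma+\sqrt\gamma\,\mathbb EA-\tfrac12\big(1-M(\gamma)\big)\big(\mathbb EA^2-\gamma\big).$$

*Proof.* Put $\theta=\sqrt\gamma$ and $\ell(a)=\mathbb E\log\cosh\theta(a+Z)$. The test posterior $e^{\theta uy}/(2\cosh\theta y)$ gives
$$I(U;Y)\ge\theta\,\mathbb EA-\mathbb E\ell(A).$$
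The function $\ell''$ is a convolution of symmetric unimodal functions, so it decreases on $[0,\infty)$. Since $\ell'(0)=0$, the ratio $\ell'(a)/a$ decreases too. Thus $\ell$ is concave in $a^2$. Bound it by its tangent at $a^2=\gamma$, where the value is $\gamma-J(\gamma)$ and the slope is $(1-M(\gamma))/2$. ∎

We next remove the dependence on $p$. Take any $\varphi\ge0$ on $(0,1]$ with $\int_0^1\varphi(v)^2\,dv/v=\mu$. Let $a_j$ be its average over $(q^{j+1},q^j]$, an interval of length $\pi_j$, and put $a_j=0$ if $\pi_j=0$. On this interval $q^{-j}\le1/v$, so Jensen's inequality gives $\sum_ja_j^2\le\mu/p=B$.

For uniform signs $U_j$, the rule $\xi_j=a_jU_j$ has $c_1=\int\varphi$ and $c_2\le\int\varphi^2$. Write $(\int\varphi)^2=K_1\mu$ and $\int\varphi^2=K_2\mu$. Lemmas 2 and 3 yield
$$C\ge R(\mu):=J(\gamma)-\gamma+\sqrt{\gamma K_1\mu}-\tfrac12\big(1-M(\gamma)\big)(K_2\mu-\gamma). \tag{4}$$

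**Lemma 4.** *For $0<\mu\le4.76$, there are $\varphi$ and $\gamma$ with $R(\mu)\ge\frac14\log(1+\mu)$.*

### C. Gaussian signaling for $\mu\ge4.76$

Let the $U_j$ be standard normal, fix $\alpha>0$, and use
$$\xi_j=\sqrt B\,\sin(\alpha U_j)\prod_{i<j}\cos(\alpha U_i).$$
The squares telescope, so this is an epoch rule. With $y=\alpha^2$ and $z=e^{y/2}-1$, Gaussian integration and summation of geometric series give
$$c_1=\frac{\alpha p\sqrt B}{p+z},\qquad c_2=\frac{\mu\tanh y}{p+\tanh y}. \tag{5}$$
For Gaussian $U_t$ and any $\theta$, we have $I(U_t;Y_t)\ge-\frac12\log\mathbb E(U_t-\theta Y_t)^2$. Lemma 2 therefore gives $C\ge-\frac12\log D$, where
$$D=\min_\theta\big\{1-2\theta c_1+\theta^2(1+c_2)\big\}=1-\frac{c_1^2}{1+c_2}. \tag{6}$$

**Lemma 5.** *For $\mu\ge4.76$ and every $p\in(0,1]$, there is an $\alpha$ with $D\le(1+\mu)^{-1/2}$.*

Lemmas 4 and 5 are proved in the Appendix. Together they complete the proof of Theorem 2.

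## Appendix

### Proof of Theorem 4

Fix $g\in\mathcal G$ and $\epsilon>0$. Fix also a finite-valued $\mathcal T_k$-measurable variable $w\in[0,\sqrt B]$, and write $Q=Q^k$.

*Step One: a short list for $w$.* By shift invariance of $\mathcal T_k$, the vector $w_1^n$ is a function of $Q_{\le0}$. Hence
$$I(w_1^n;Q_1^n)\le H(Q_1^n)-H(Q_1^n\mid Q_{\le0})=o(n),$$
because both entropies have the same rate. Moreover,
$$H(w_1^n\mid Q_1^n)\le\sum_{t=1}^nH(w\mid Q_{1-t}^0)=o(n),$$
because the summands tend to $H(w\mid Q_{\le0})=0$. Thus $H(w_1^n)=o(n)$.

List the sequences of probability at least $e^{-n\epsilon}$. There are at most $e^{n\epsilon}$ of them. Markov's inequality, applied to the negative log-probability, shows that the list contains $w_1^n$ with probability tending to one.

*Step Two: implementing $g$.* The transmitter does not know the infinite past. Choose $g'\in[0,B]$ depending only on $E_{-m},\dots,E_0$, with $\mathbb E|g'-g|\le\epsilon$. Set $g'_t=0$ for $t\le m$, and use the powers $g''_t=\min\{g'_t,b_t\}$. In the noncausal case, take a two-sided window and also set $g_t'=0$ in the last $m$ slots.

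Let $b_t^*$ be the battery level under $(g_t)$, starting full. Put $d_t=(b_t^*-b_t)^+$ and $\sigma_t=g'_t-g''_t$. After transmission, the two levels differ by
$$b_t^*-b_t+g'_t-g_t-\sigma_t .$$
This quantity is nonnegative if $\sigma_t>0$, since the actual battery is then empty. Recharging cannot increase its positive part. Whether or not $\sigma_t>0$, it follows that
$$d_{t+1}+\sigma_t\le d_t+(g'_t-g_t)^+ .$$
Summing gives $\sum_t|g''_t-g_t|\le2\sum_t|g'_t-g_t|$.

*Step Three: the rate.* We have $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$. By Cauchy–Schwarz and the ergodic theorem,
$$\liminf_n\frac1n\sum_tw_t\sqrt{g''_t}\ge\mathbb E[w\sqrt g]-\sqrt{2B\epsilon}\quad\text{a.s.}$$
Apply Lemma 1 with $G=B$ and let $\epsilon\to0$. This gives
$$C(s)\ge s\,\mathbb E[w\sqrt g]-\tfrac s2(1+sB)\,\mathbb Ew^2 .$$
By martingale convergence and quantization, $w$ can approximate $\mathbb E[\sqrt g\mid\Pi]/(1+sB)$ arbitrarily well in $L^2$. Taking the supremum over $g$ finishes the proof. ∎

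### Proof of Theorem 5

By Fano's inequality, it suffices to consider a sequence of codes with $s\to0$ and $n\to\infty$, and to prove
$$\limsup\frac{I(W;Y_1^n)}{ns}\le\frac\Gamma2 .$$
We pass to a subsequence along which the upper limit is attained. Write $V=(W,Y_1^n)$ and
$$w_t=\mathbb E\big[\,|X_t|\ \big|\ W,Y_1^{t-1}\big]\in[0,\sqrt B].$$

*Step One: only conditional means carry information.* Let $|X|\le\sqrt B$, and let $X',X''$ be independent copies of $\sqrt s(X-\mathbb EX)$. Center the output, and bound relative entropy by Rényi divergence of order two. This gives
$$D\big(P_{\sqrt sX+Z}\,\|\,P_Z\big)\le\tfrac s2(\mathbb EX)^2+\log\mathbb Ee^{X'X''}\le\tfrac s2(\mathbb EX)^2+8s^2B^2 .$$
The last step is Hoeffding's lemma, since $X'X''$ has mean zero and modulus at most $4sB$. Applying this conditionally,
$$I(W;Y_1^n)\le\sum_t\mathbb E\,D\big(P_{Y_t|W,Y_1^{t-1}}\|P_Z\big)\le\frac s2\sum_t\mathbb Ew_t^2+8ns^2B^2 . \tag{7}$$
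Also, with or without feedback, $h(Y_1^n\mid W,E)=nh(Z)$. Since $W$ and $E$ are independent,
$$I(E;V)=I(E;Y_1^n\mid W)\le\tfrac n2\log(1+sB)\le nsB/2. \tag{8}$$

*Step Two: extracting a stationary policy.* Put $G_t=\mathbb E[X_t^2\mid E]$ and $H_t=\mathbb E[w_t^2\mid E]$. The sequence $G_t$ is causal and satisfies (2). Define
$$g^{(n)}=\frac1n\sum_{t=1}^nG_t\circ T^{-t},\qquad h^{(n)}=\frac1n\sum_{t=1}^nH_t\circ T^{-t}.$$
We have $\mathbb Ew_t^2=\mathbb E[2w_t|X_t|-w_t^2]$. Conditional Cauchy–Schwarz, stationarity and concavity of $(g,h)\mapsto\sqrt{gh}$ give
$$\frac1n\sum_t\mathbb Ew_t^2\le\mathbb E\Big[2\sqrt{g^{(n)}h^{(n)}}-h^{(n)}\Big].$$
Both averages take values in $[0,B]$. Along a further subsequence, they converge weakly in $L^2$ to some $g$ and $h$. The functional on the right is concave and norm continuous, hence weakly upper semicontinuous. Therefore
$$\limsup\frac1n\sum_t\mathbb Ew_t^2\le\mathbb E\big[2\sqrt{gh}-h\big]. \tag{9}$$

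We check that $g\in\mathcal G$. Each $g^{(n)}$ depends only on the past and present, so $g$ does too. Extend $G_t$ by zero outside $[1,n]$. Then $g^{(n)}_t=\frac1n\sum_{u\in\mathbb Z}G_{t+u}\circ T^{-u}$. At most $n+j-i$ shifts $u$ contribute to an interval $[i,j]$, and each satisfies (2). Thus
$$\sum_{t=i}^jg^{(n)}_t\le\Big(1+\frac{j-i}n\Big)\Big(B+\sum_{t=i+1}^j\bar E_t\Big).$$
In the weak limit this becomes (2). With noncausal knowledge, only the causality of $g$ is lost.

*Step Three: $h$ is $\Pi$-measurable.* Let $f$ be bounded with $\mathbb E[f\mid\Pi]=0$, and fix $\epsilon>0$. Choose a quantization $Q=Q^k$ and a function $f'$ of $Q_{-m}^m$ with $\mathbb E|f-f'|\le\epsilon$. Since $\mathcal T_k\subset\Pi$, we have $\mathbb E|\mathbb E[f'\mid\mathcal T_k]|\le\epsilon$. Reverse martingale convergence provides $d>m$ such that
$$\mathbb E\big|\mathbb E[f'\mid Q_{\le-d}]\big|\le2\epsilon .$$
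Let $\iota_t=I(Q_{t-d+1}^{t+m};V\mid Q_{\le t-d})$. By the chain rule, $\iota_t$ is a sum of terms $I(Q_u;V\mid Q_{<u})$. Each such term occurs in at most $d+m$ of the $\iota_t$. Hence (8) gives
$$\sum_{t=1}^n\iota_t\le(d+m)\,nsB/2 .$$
By Pinsker's inequality,
$$\mathbb E\big|\mathbb E[f'_t\mid V]\big|\le\mathbb E\big|\mathbb E[f'_t\mid V,Q_{\le t-d}]\big|\le2\epsilon+\|f'\|_\infty\sqrt{2\iota_t}.$$
Since $w_t^2$ is a function of $V$ bounded by $B$,
$$\big|\mathbb E[fh^{(n)}]\big|=\Big|\frac1n\sum_t\mathbb E[f_tw_t^2]\Big|\le B\Big(3\epsilon+\|f'\|_\infty\sqrt{(d+m)sB}\Big).$$
Pass to the limit, in which $s\to0$, and then let $\epsilon\to0$. We obtain $\mathbb E[fh]=0$. The choice $f=h-\mathbb E[h\mid\Pi]$ shows that $h$ is $\Pi$-measurable.

The right side of (9) now equals
$$\mathbb E\big[2\sqrt h\,\mathbb E[\sqrt g\mid\Pi]-h\big]\le\mathbb E\big[(\mathbb E[\sqrt g\mid\Pi])^2\big]\le\Gamma .$$
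Together with (7), this proves the theorem. ∎

### Proof of Lemma 4

*The range $\mu\le\frac12$.* Take $\varphi(v)=\sqrt{2\mu}\,v$ and $\gamma=\mu/2\le\frac14$. Then $K_1=\frac12$, $K_2=\frac23$, and
$$R=J(\gamma)-\gamma(1-M(\gamma))/6 .$$
A change of measure gives $M(\gamma)=e^{-\gamma/2}\,\mathbb E\operatorname{sech}(\sqrt\gamma Z)$. Using $\operatorname{sech}x\ge e^{-x^2/2}$ and the cubic Taylor bound for the exponential,
$$M(\gamma)\ge\mathbb Ee^{-\gamma(1+Z^2)/2}\ge1-\gamma+\tfrac34\gamma^2-\tfrac7{12}\gamma^3\ge1-\gamma+\tfrac35\gamma^2 .$$
Since $J'=M/2$, it follows that $R\ge\frac12\gamma-\frac5{12}\gamma^2+\frac15\gamma^3$.

The inequality $\log(1+x)\le x(6+x)/(6+4x)$ bounds $\frac14\log(1+\mu)$ by $\gamma(3+\gamma)/(6+8\gamma)$. The lower bound on $R$ exceeds this by
$$\frac{\gamma^2}{6+8\gamma}\Big(\frac12-\frac{32}{15}\gamma+\frac85\gamma^2\Big),$$
which is positive for $0<\gamma\le\frac14$.

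*The range $\frac12\le\mu\le4.76$.* Take $\varphi(v)$ proportional to $v/(v+\lambda)$. With $\Lambda=\log(1+1/\lambda)$, integration gives
$$K_1=\frac{(1-\lambda\Lambda)^2}{\Lambda-1/(1+\lambda)},\qquad K_2=\frac{1-2\lambda\Lambda+\lambda/(1+\lambda)}{\Lambda-1/(1+\lambda)} .$$
Use the parameters in the table. The last column gives $R(\mu)-\frac14\log(1+\mu)$ at the two endpoints.

| Range of $\mu$ | $\gamma$ | $\lambda$ | $J(\gamma)$ | $M(\gamma)$ | $K_1$ | $K_2$ | Margins |
|---|---|---|---|---|---|---|---|
| $[0.5,1]$ | $1/4$ | $1$ | 0.1114 | 0.7959 | 0.4875 | 0.5887 | 0.0024, 0.0027 |
| $[1,2.5]$ | $1/2$ | $1/2$ | 0.2013 | 0.6499 | 0.4703 | 0.5434 | 0.0054, 0.0046 |
| $[2.5,4]$ | $1$ | $1/5$ | 0.3368 | 0.4496 | 0.4296 | 0.4695 | 0.0121, 0.0037 |
| $[4,4.76]$ | $3/2$ | $1/10$ | 0.4319 | 0.3197 | 0.3882 | 0.4106 | 0.0072, 0.0044 |

The values of $J$ and $M$ are numerical evaluations of the one-dimensional integrals defining them. Errors of $10^{-4}$ in the entries change each margin by less than $10^{-3}$.

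It suffices to check the endpoints. As a function of $u=\sqrt\mu$, the bound (4) has second derivative $-(1-M(\gamma))K_2<-0.12$ in every row. The second derivative of $\frac14\log(1+u^2)$ is at least $-\frac1{16}$. The difference is therefore concave in $u$. ∎

### Proof of Lemma 5

Put $r=\sqrt{1+\mu}\ge2.4$. We must show that $D\le1/r$.

*The range $r\ge4$.* Let $v=2/r$, and choose $\alpha$ so that $z=2pv/(4-v)$. Then
$$y=2\log(1+z)\ge\frac{4z}{2+z}\ge pv .$$
Take $\theta=(yB)^{-1/2}$ in (6). From (5) and $\tanh y\le y$,
$$\theta c_1=\frac{4-v}{4+v},\qquad \theta^2c_2\le\frac p{p+y}\le\frac1{1+v},\qquad \theta^2\le\frac1{v\mu}.$$
Consequently,
$$D\le\frac{3v^2}{(4+v)(1+v)}+\frac1{v\mu}.$$
Using $(4+v)(1+v)\ge4+5v$, we obtain
$$rD\le\frac6{2r+5}+\frac{r^2}{2(r^2-1)}\le\frac6{13}+\frac8{15}<1 .$$

*The range $2.4\le r\le4$.* Choose $z=2p/5$, so that $y\le2\log1.4<0.673$. Write $c_1^2=K_1\mu$ and $c_2=K_2\mu$. These coefficients do not depend on $r$. The inequality $D\le1/r$ is equivalent to
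$$K_1r(r+1)-K_2(r^2-1)\ge1. \tag{10}$$
Cauchy–Schwarz gives $K_1\le K_2$, so the left side is concave in $r$. We need only check $r=2.4$ and $r=4$.

Let $\kappa=y/(2z)$, which satisfies $\kappa\ge1-y/4$. Then $K_1=\frac{20}{49}\kappa$. Also $K_2=x/(1+x)$, where
$$x=\frac{\tanh y}p\le\tfrac45\kappa(1-0.27y^2).$$
Here we used $\tanh y\le y-y^3/3+2y^5/15$. The tangent to $x/(1+x)$ at $x=\frac35$ gives
$$K_2\le\tfrac9{64}+\tfrac5{16}\kappa(1-0.27y^2).$$
Thus (10) follows from $\kappa(a+by^2)\ge c$, where
$$a=\tfrac{20}{49}r(r+1)-\tfrac5{16}(r^2-1),\qquad b=0.27\cdot\tfrac5{16}(r^2-1),\qquad c=1+\tfrac9{64}(r^2-1).$$
Since $1-y/4\ge0.83$,
$$\kappa(a+by^2)\ge a-\frac{ay}4+0.83\,by^2\ge a-\frac{a^2}{53.12\,b}.$$
For $r=2.4$, the last expression exceeds $1.683$, while $c<1.670$. For $r=4$, it exceeds $3.29$, while $c<3.11$. ∎

## References

[1] Y. Dong, F. Farnia and A. Özgür, "Near optimal energy control and approximate capacity of energy harvesting communication," arXiv:1405.1156.

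[2] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, vol. 58, no. 10, 2012.

[3] D. Shaviv, P.-M. Nguyen and A. Özgür, "Capacity of the energy harvesting channel with a finite battery," arXiv:1506.02024.

[4] W. Mao and B. Hassibi, "Capacity analysis of discrete energy harvesting channels," arXiv:1606.08973.

[5] V. Jog and V. Anantharam, "A geometric analysis of the AWGN channel with a $(\sigma,\rho)$-power constraint," arXiv:1504.05182.

[6] D. Shaviv and A. Özgür, "Universally near optimal online power control for energy harvesting nodes," arXiv:1511.00353.

[7] S. Yang and J. Chen, "A maximin optimal online power control policy for energy harvesting communications," *IEEE Trans. Wireless Commun.*, vol. 19, no. 10, 2020.

[8] D. Shaviv and A. Özgür, "Online power control for block i.i.d. energy harvesting channels," arXiv:1706.08021.

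[9] A. Arafa, A. Baknina and S. Ulukus, "Energy harvesting networks with general utility functions: Near optimal online policies," arXiv:1706.00307.

[10] D. Shaviv, A. Özgür and H. H. Permuter, "A communication channel with random battery recharges," *IEEE Trans. Inf. Theory*, vol. 64, no. 1, 2018.

[11] S. Verdú, "On channel capacity per unit cost," *IEEE Trans. Inf. Theory*, vol. 36, no. 5, 1990.

[12] M. Médard, "The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel," *IEEE Trans. Inf. Theory*, vol. 46, no. 3, 2000.

[13] A. Lapidoth and S. Shamai, "Fading channels: How perfect need 'perfect side information' be?" *IEEE Trans. Inf. Theory*, vol. 48, no. 5, 2002.

[14] V. A. Rokhlin and Ya. G. Sinai, "Construction and properties of invariant measurable partitions," *Dokl. Akad. Nauk SSSR*, vol. 141, 1961.

[15] S. A. Jafar, "Capacity with causal and noncausal side information: A unified view," *IEEE Trans. Inf. Theory*, vol. 52, no. 12, 2006.

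[16] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 4, 2005.
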